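\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fR}{\mathfrak R}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A sharp threshold for the anisotropic $N$-centre problem]{A sharp threshold for collision-free symbolic dynamics in the anisotropic $N$-centre problem}
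\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar anisotropic $N$-centre problem
\[
\ddot x=\sum_{j=1}^N\nabla V_j(x-c_j),\qquad V_j(re^{i\vt})=r^{-\al_j}U_j(\vt)>0,
\]
at slightly negative energy. Barutello, Canneori and Terracini obtained a collision-free symbolic dynamics under non-degeneracy assumptions, when every $\al_j$ exceeds a threshold which is never below $3/2$. We replace it by a threshold $\al^*(U_j)$, equal to $1$ for radial centres, and we show that this one cannot be lowered for a class of profiles which includes Gutzwiller's. No non-degeneracy is needed, and the threshold has to be exceeded at two centres only: the others may have any exponent, provided for instance that their level sets are convex. If $\min_j\al_j\le1$ and the potential at infinity has an isolated minimal direction, one centre above the threshold already gives positive topological entropy.
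\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the range of exponents in which the anisotropic $N$-centre problem has a collision-free symbolic dynamics. Singular potentials depending on the direction were studied by Gutzwiller \cite{Gut} as a model for an electron bound to an impurity in a semiconductor, and their collisions were analysed by Devaney \cite{Dev}. In general these collisions cannot be regularized. A sequence of symbols realized by a colliding trajectory then says little about the flow, so the exclusion of collisions is the central issue.

A \emph{profile} is a positive function in $C^2(\Sone)$. Given distinct centres $c_1,\dots,c_N\in\R^2$, with $N\ge2$, exponents $\al_j>0$ and profiles $U_j$, we consider
\begin{equation}\label{eq:motion}
\ddot x=\nabla V(x),\qquad \tfrac12|\dot x|^2-V(x)=-h,
\end{equation}
where $h>0$, $V(x)=\sum_jV_j(x-c_j)$ and $V_j(re^{i\vt})=r^{-\al_j}U_j(\vt)$. We assume throughout that $\al=\min_j\al_j<2$. At infinity $V$ is asymptotic to $W=r^{-\al}U(\vt)$, and we write
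\[
U=\sum_{\al_j=\al}U_j,\qquad U_*=\min U,\qquad K=\{U=U_*\},\qquad \beta=1-\frac\al2 .
\]
For $R>0$ let $\bar R=Rh^{-1/\al}$. Let $\Sigma_h$ be the set of points $(x,\dot x)$ of energy $-h$ with $|x|=\bar R$ and $\langle x,\dot x\rangle>0$, and let $\fR$ be the first return map to $\Sigma_h$. Between two returns, a solution runs along an \emph{outer arc} outside the disc $B_{\bar R}$ and then along an \emph{inner arc} inside it. We denote by $T$ the shift on bi-infinite sequences.

Barutello, Canneori and Terracini \cite{BCT} assume that $U$ has non-degenerate global minima. When there are at least two, they obtain for small $h$ a symbolic dynamics in which collisions may occur \cite[Theorem 1.4]{BCT}. To exclude collisions \cite[Theorems 1.6--1.8]{BCT} they further require that
\begin{equation}\label{eq:Va}\tag{$V_\al$}
\text{each $U_j$ has a non-degenerate global minimum $\vt_j$, and }\ \al_j>\bar\al(U_j,\vt_j,\vt_j+4\pi).
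\end{equation}
The number $\bar\al$ comes from the work of Barutello, Terracini and Verzini \cite{BTV}, whose estimates give $\bar\al(U_j,\vt_j,\vt_j+4\pi)\ge3/2$. We shall use instead the following notions, which involve a single turn around the centre.

\begin{definition}
Let $u$ be a profile and $a\in(0,2)$, and measure paths by $\int\sqrt{r^{-a}u(\vt)}\,|dx|$. A \emph{short loop in the direction $\vt$} is a closed path based at $e^{i\vt}$, with winding number one about the origin, whose length is less than twice that of the segment from $e^{i\vt}$ to the origin. We set
\[
\al^*(u,\vt)=\inf\{a\in(0,2):\text{ there is a short loop in the direction }\vt\},\qquad \al^*(u)=\sup_\vt\al^*(u,\vt).
\]
The centre $c_j$ is \emph{supercritical} if $\al_j>\al^*(U_j)$. It is \emph{avoidable} if $\al_j\ge2$ or if, for $(u,a)=(U_j,\al_j)$, any two points of the unit circle are joined in $\R^2\setminus\{0\}$ by a path shorter than the broken line through the origin.
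\end{definition}

\begin{proposition}\label{prop:thr}
Let $u$ be a profile and let $\vt^*$ be a global minimum point of $u$.
\begin{itemize}
\item[(i)] We have
\[
2-\frac{2\pi}{\int_0^{2\pi}\sqrt{u/\min u}\,d\vt}\le\al^*(u,\vt^*)\le\al^*(u)\le2-\frac2\pi\arcsin\sqrt{\frac{\min u}{\max u}}.
\]
Thus $\al^*(u)=1$ if $u$ is constant, and $\al^*(u,\vt^*)>1$ otherwise.
\item[(ii)] If $u''(\vt^*)>0$, then $\al^*(u)\le\bar\al(u,\vt^*,\vt^*+4\pi)$.
\item[(iii)] If $u$ has finitely many critical points, all of them global extrema, then $\al^*(u)=\al^*(u,\vt^*)$ for a suitable choice of $\vt^*$.
\item[(iv)] A supercritical centre is avoidable. If $\{V_j\ge1\}\cup\{0\}$ is convex, then $c_j$ is avoidable, whatever its exponent.
\end{itemize}
\end{proposition}

So \eqref{eq:Va} makes all the centres supercritical. Radial potentials and Gutzwiller's potentials $\langle Mx,x\rangle^{-a/2}$, with $M$ positive definite, are avoidable for every exponent.

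We now describe the symbols. A \emph{well} is a closed arc $I\subsetneq\Sone$ which meets $K$ and whose endpoints are not in $K$. Wells exist as soon as $U$ is not constant. Given disjoint wells $I_1,\dots,I_m$, fix a direction outside them. A path in $\overline B_{\bar R}$ whose ends lie on $\partial B_{\bar R}$, with directions in the wells, is closed by the arc of $\partial B_{\bar R}$ that avoids this direction. We let $\Ind_j$ be the winding number of the resulting loop about $c_j$. For $J\subseteq\{1,\dots,N\}$ the alphabet is
\[
\cQ=\{1,\dots,m\}\times\{A:\ \emptyset\ne A\subsetneq J\}.
\]

\begin{theorem}\label{thm:coding}
Assume that all the centres are avoidable, and let $J$ index a set of at least two supercritical centres. Let $I_1,\dots,I_m$, $m\ge1$, be disjoint wells. For every small $R$ there is $\bar h>0$ such that, for $0<h<\bar h$, there are a compact set $\Pi_h\subset\Sigma_h$ of initial data of collision-free solutions, with $\fR(\Pi_h)=\Pi_h$, and a continuous surjection $\pi\colon\Pi_h\to\cQ^\Z$ satisfying $\pi\circ\fR=T\circ\pi$. If $\pi(p)=(l_k,A_k)_{k\in\Z}$, then along the orbit of $p$:
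\begin{itemize}
\item the $k$-th outer arc has both ends in the well $I_{l_k}$;
\item the next inner arc has no interior self-intersection, and $A_k=\{j\in J:\Ind_j\text{ is odd}\}$.
\end{itemize}
Every periodic sequence is realized by a periodic solution.
\end{theorem}

With $J=\{1,\dots,N\}$ this contains the collision-free symbolic dynamics of \cite{BCT}, including the case $N=2$, $m=1$, with two symbols for each partition of the centres. It is natural to ask whether the same coding exists for all exponents. It does not, and it may fail as soon as one exponent drops below our threshold.

\begin{theorem}\label{thm:sharp}
Let $\vt^*$ be an isolated point of the set of global minimum points of $U_1$. Let $0<\al_1<\al^*(U_1,\vt^*)$ and $\al_2>\max\{1,\al_1\}$, and consider
\[
V(x)=V_1(x)+\mu|x-e^{i\vt^*}|^{-\al_2}.
\]
There are $\mu,R_0>0$ and a well $I\ni\vt^*$ such that, for all $R\le R_0$ and all $h>0$, no inner arc of \eqref{eq:motion} with both ends in $I$ has $\Ind_1\neq0$.
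\end{theorem}

Here the second centre is supercritical, but the constant sequence with symbol $(I,\{1\})$ is not realized. Hence, for the profiles of Proposition \ref{prop:thr}(iii), among which are Gutzwiller's, the number $\al^*(U_j)$ in Theorem \ref{thm:coding} cannot be replaced by a smaller one.

If we only ask for chaos, the hypotheses can be weakened further. Either the condition on $U$ or one of the two supercritical centres can be dropped.

\begin{theorem}\label{thm:entropy}
Assume that all the centres are avoidable and that one of the following holds:
\begin{itemize}
\item[(a)] two centres are supercritical;
\item[(b)] one centre is supercritical, and $\al<\al^*(U,\vt^*)$ for some isolated point $\vt^*$ of $K$.
\end{itemize}
For every small $R$ there is $\bar h>0$ such that, for $0<h<\bar h$, an iterate of $\fR$ has a compact invariant set of initial data of collision-free solutions, on which it is semi-conjugate to the full shift on two symbols. In particular, the flow has positive topological entropy on a compact collision-free invariant set.
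\end{theorem}

The inequality in (b) always holds if $\al\le1$. For example, (b) applies to $V=\langle Mx,x\rangle^{-1/2}+|x-c|^{-a}$, for every non-scalar $M$, every $c\ne0$ and every $a>1$. Case (a) applies to two radial centres with any exponents $\al_1,\al_2\in(1,2)$. It does not extend to $\al_1=\al_2=1$, which is Euler's integrable problem. Nevertheless, radial centres with exponent one can be used in the coding when there are several wells.

\begin{theorem}\label{thm:coulomb}
Let $m\ge2$. Theorem \ref{thm:coding} remains true if $J$ is allowed to contain radial centres with exponent one, provided that $\cQ^\Z$ is replaced by the subshift defined by $l_k\ne l_{k+1}$ for all $k$.
\end{theorem}

This covers systems in which all the exponents equal one, such as two radial centres together with a Gutzwiller centre of any mass ratio.

Two questions are not settled here. Theorem \ref{thm:sharp} concerns the coding and does not exclude other kinds of chaos: we do not prove that every problem with non-constant $U$ has a collision-free set of positive entropy. We also do not treat non-radial centres of $J$ with $\al_j=\al^*(U_j)$.

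Let us place these results in the literature. For radial centres with a common exponent in $[1,2)$, symbolic dynamics at slightly negative energy is due to Soave and Terracini \cite{ST}. The rescaling, the splitting into inner and outer arcs and the parity constraints are taken from \cite{ST,BCT}. Radial singularities on surfaces, at energies for which the Hill region has no boundary, are treated by Bolotin and Kozlov \cite{BK} and by Baranzini and Canneori \cite{BC}. The number $\al^*$ is modelled on the thresholds of \cite{BTV}, where the angle $2\pi$ is used for periodic minimizers around one centre. Equation \eqref{eq:ode} below and the upper bound in Proposition \ref{prop:thr}(i) have their origin in that paper. The proof of Proposition \ref{prop:thr}(iv) is a variant of Marchal's variation \cite{Mar}; for Gutzwiller's potentials, the absence of collisions in local minimizers was proved by Yu \cite{Yu}. The transitions between minimal orbits in the proof of Theorem \ref{thm:entropy} follow the variational scheme of Mather \cite{Mat} and of Bolotin and Rabinowitz \cite{BR}.

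\subsection{Outline of the proof}
In Section \ref{sec:loops} we show that a path passing close to a supercritical centre can be shortened without changing the parity of its winding number. This is what reduces the angle from $4\pi$ to $2\pi$. After the rescaling of Section \ref{sec:scaling}, we construct the outer arcs in Section \ref{sec:outer} and the inner arcs in Section \ref{sec:inner}. They are joined in Section \ref{sec:glue}. There we compare values of the length rather than its derivatives, which is why degenerate minima are harmless. The symbolic dynamics is built in Section \ref{sec:symb}, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

\section{Short loops around a centre}\label{sec:loops}

Fix a profile $u$ and $a\in(0,2)$, and put $b=1-a/2$ and $\rho=r^b$. Up to the factor $b$, the length of a Lipschitz path is
\[
\lambda_b(\gamma)=\int_\gamma\sqrt{u(\vt)}\,\sqrt{d\rho^2+b^2\rho^2d\vt^2}.
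\]
Paths avoid the origin unless they are said to end there. Lengths are homogeneous of degree one in $\rho$, and the radial segment from $(\rho,\vt)$ to the origin has length $\rho\sqrt{u(\vt)}$. For a path fixed in the coordinates $(\rho,\vt)$, the length is continuous and non-decreasing in $b$. Hence short loops in the direction $\vt$ exist exactly when $a>\al^*(u,\vt)$.

The metric is bi-Lipschitz to that of a flat cone, so each point $x$ is joined to the origin by a shortest path. We call $D(x)$ its length. Then $D$ is continuous and $D\le\rho\sqrt{u(\vt)}$, with equality at the global minima of $u$.

\subsection{Shortcuts}
Call a pair $x,y$ of points of the unit circle \emph{bad} if no path from $x$ to $y$ is shorter than $D(x)+D(y)$. Call a point $x$ of the unit circle \emph{bad} if no loop based at $x$ with winding number one is shorter than $2D(x)$.

\begin{lemma}\label{lem:radial}
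If there is a bad pair, then there is one whose two radial segments are shortest paths to the origin. If there is a bad point, then there is one whose radial segment is a shortest path to the origin.
\end{lemma}

\begin{proof}
Bad pairs form a compact set. Choose one, with directions $\vt,\vt'$, which minimizes $\sqrt{u(\vt)}+\sqrt{u(\vt')}$, and let $\gamma,\gamma'$ be shortest paths from its points to the origin. Take a point on each of them at the same level $\rho\in(0,1)$. Their directions form a bad pair, since otherwise we could shorten the path made of $\gamma$ and $\gamma'$. By the coarea formula applied to $\rho$,
\[
D(e^{i\vt})+D(e^{i\vt'})=\lambda_b(\gamma)+\lambda_b(\gamma')\ge\sqrt{u(\vt)}+\sqrt{u(\vt')}.
\]
So both radial segments are shortest paths. For bad points, repeat the argument with $\vt=\vt'$ and $\gamma=\gamma'$.
\end{proof}

\begin{lemma}\label{lem:shortcut}
Suppose that a centre with profile $u$ and exponent $a<2$ is avoidable or supercritical. There are $\kappa,C>0$ such that any two points $x,y$ of the unit circle are joined by a path in $\{1/C\le r\le C\}$ of length at most $D(x)+D(y)-\kappa$. In the supercritical case there are two such paths which together form a loop with odd winding number.
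\end{lemma}

\begin{proof}
By compactness it suffices to find, for each pair, paths shorter than $D(x)+D(y)$. In the avoidable case there is no bad pair, by Lemma \ref{lem:radial}.

In the supercritical case there is no bad point. Let $\gamma_x,\gamma_y$ be shortest paths from $x,y$ to the origin, and pick $x'\neq0$ on $\gamma_x$ with $2D(x')<D(y)$. By scaling, there is a loop based at $x'$ with winding number one and length less than $2D(x')$. Along it $D<2D(x')$, so it misses the half-line going outwards from $y$. It therefore separates $y$ from the origin and meets $\gamma_y$ at some point $z$.

This point divides the loop into two paths from $x'$ to $z$. Each has length at least $D(x')-D(z)$, so each has length less than $D(x')+D(z)$. Now follow $\gamma_x$ from $x$ to $x'$, then either of the two paths, then $\gamma_y$ from $z$ back to $y$. Both results are shorter than $D(x)+D(y)$, and they differ by one turn.
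\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thr}]
(i) If $b<1/2$, the straight loop of the flat cone $d\rho^2+b^2\rho^2d\vt^2$ based at $(1,\vt)$ satisfies
\begin{equation}\label{eq:chord}
\lambda_b\le2\sqrt{\max u}\,\sin(\pi b).
\end{equation}
This gives the upper bound. For the lower bound put $\psi=b\int\sqrt{u/\min u}\,d\vt$, so that $\lambda_b\ge\sqrt{\min u}\int\sqrt{d\rho^2+\rho^2d\psi^2}$. If $\psi$ increases by at least $\pi$ in one turn, the last integral is at least $2$ on every loop with winding number one based at $\rho=1$.

(ii) Let $\bar\al(u,\vt^*,\vt^*+4\pi)<a<2$. It is proved in \cite{BTV} that, for such $a$, the fixed-time minimizers of the action $\int(\frac12|\dot x|^2+r^{-a}u)\,dt$ with ends in the sector $[\vt^*,\vt^*+4\pi]$ of the universal covering are collision-free. Take the ends $(1,\vt^*)$ and $(1,\vt^*+4\pi)$, and the time needed by the radial zero-energy motion to go to the origin and back. The action of any path is at least $\sqrt2\,\lambda_b/b$, with equality for this motion. So there is a loop based at $e^{i\vt^*}$ with winding number two and $\lambda_b<2D(e^{i\vt^*})$.

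Given $\vt$, the lifted loop contains a subarc from a point $(\rho_1,\vt+2k\pi)$ to a point $(\rho_2,\vt+2k\pi+2\pi)$. The two remaining pieces have lengths at least $D(e^{i\vt^*})-\rho_i\sqrt{u(\vt)}$, $i=1,2$. Hence the subarc is shorter than $(\rho_1+\rho_2)\sqrt{u(\vt)}$. Closing it by a radial segment, we get a loop shorter than $2\max\{\rho_1,\rho_2\}\sqrt{u(\vt)}$. After scaling, this is a short loop in the direction $\vt$.

(iii) Let $a<2$ exceed $\al^*(u,\vt^*)$ for all the global minima $\vt^*$, so that $a>1$. If some direction had no short loop, Lemma \ref{lem:radial} would give one whose radial segment is a geodesic. That direction is a critical point of $u$, and hence a global maximum. This contradicts \eqref{eq:chord}.

(iv) The first claim follows from Lemma \ref{lem:shortcut}. For the second, let $a=\al_j<2$ and $q=V_j^{-1/a}$, which is convex and homogeneous of degree one. Given unit vectors $e,e'$, choose a unit vector $\xi$ with $\langle\nabla q(e),\xi\rangle\ge0$ and $\langle\nabla q(e'),\xi\rangle\ge0$. By convexity, $q(te+s\xi)\ge q(te)$ for $s,t>0$, and likewise for $e'$. So translating the broken line by $s\xi$ moves it off the origin and increases the integrand $q^{-a/2}$ nowhere. The translation saves at least
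\[
s^b\int_0^1\big(q(te)^{-a/2}-q(te+\xi)^{-a/2}\big)\,dt,
\]
and this integral is positive. Reconnecting the ends costs $O(s)$, which is smaller when $s$ is small.
\end{proof}

\subsection{Below the threshold}
The next lemma will be used both at infinity and in the proof of sharpness.

\begin{lemma}\label{lem:ode}
Let $0$ be an isolated point of the set of global minimum points of $u$, let $\nu=\sqrt{u(0)}$, and let $a<\al^*(u,0)$. For all small $\eta>0$, the equation
\begin{equation}\label{eq:ode}
f'=b\sqrt{u-f^2}
\end{equation}
has no solution on $[\eta,2\pi-\eta]$ with $|f|\le\nu$.
\end{lemma}

\begin{proof}
Otherwise, letting $\eta\to0$, we obtain a solution on $[0,2\pi]$ with $|f|\le\nu$. It is non-decreasing, and it is strictly increasing near both ends because $u>\nu^2$ there. So $|f|<\nu$ on $(0,2\pi)$.

Take $a'\in(a,\al^*(u,0))$ and $b'=1-a'/2<b$. Let $\vt_1$ minimize $|f|$, and let $\tilde f$ solve \eqref{eq:ode} with $b'$ in place of $b$ and $\tilde f(\vt_1)=f(\vt_1)$. By comparison $|\tilde f|\le|f|$, and therefore
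\[
\Big(\arcsin\frac f\nu\Big)'=b\sqrt{1+\frac{u-\nu^2}{\nu^2-f^2}}\ \ge\ \frac b{b'}\Big(\arcsin\frac{\tilde f}\nu\Big)'.
\]
It follows that $|\tilde f|<\nu$ on the closed interval $[0,2\pi]$. Consider the curve $\rho=\rho(\vt)$ defined by $\rho'/\rho=b'\tilde f/\sqrt{u-\tilde f^2}$. Its $\lambda_{b'}$-length element is
\[
\frac{b'\rho u}{\sqrt{u-\tilde f^2}}\,d\vt=(\rho\tilde f)'\,d\vt,
\]
so its length is less than $\nu(\rho(0)+\rho(2\pi))$. Closing it by a radial segment and scaling, we get a short loop in the direction $0$ for the exponent $a'$. This is a contradiction.
\end{proof}

\section{A preliminary rescaling}\label{sec:scaling}

Let $\ve=h^{1/\al}$ and $y(t)=\ve x(\ve^{-1-\al/2}t)$. Then \eqref{eq:motion} becomes
\begin{equation}\label{eq:scaled}
\ddot y=\nabla V^\ve(y),\qquad\tfrac12|\dot y|^2-V^\ve(y)=-1,\qquad V^\ve(y)=\sum_j\ve^{\al_j-\al}V_j(y-\ve c_j),
\end{equation}
and $B_{\bar R}$ becomes $B_R$. As $\ve\to0$ we have $V^\ve\to V^0:=W$ in $C^2_{\rm loc}(\R^2\setminus\{0\})$. In the region $V^\ve>1$, solutions are the reparametrized geodesics of the Jacobi length
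\[
\cL_\ve(\gamma)=\int_\gamma\sqrt{2(V^\ve-1)}\,|dy|.
\]
We take $R$ so small that $(2-\al)W>2$ and, for all small $\ve$, $V^\ve\ge2$ in $\overline B_{2R}$. For small $\ve$ we then have
\begin{equation}\label{eq:convex}
2(V^\ve-1)+\langle y,\nabla V^\ve\rangle>0\qquad\text{for }R/2\le|y|\le2R.
\end{equation}
The left-hand side equals $\frac1r\partial_r\big(r^2(V^\ve-1)\big)$, and along solutions it also equals $\frac{d^2}{dt^2}\frac{|y|^2}2$. This has two consequences.
\begin{itemize}
\item[(C1)] The radial projection of $\overline B_{2R}$ onto $\overline B_R$ does not increase $\cL_\ve$.
\item[(C2)] A solution arc contained in $\overline B_R$ can meet $\partial B_R$ only at its ends, and it does so transversally.
\end{itemize}
Finally we put
\[
r_*=U_*^{1/\al},\qquad\sigma(r)=\int_0^r\sqrt{2(U_*s^{-\al}-1)}\,ds,\qquad\phi_*=\sigma(r_*)-\sigma(R).
\]
Points of $\partial B_R$ are identified with their angles, and $L=y\wedge\dot y$ is the angular momentum.

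\section{Outer dynamics}\label{sec:outer}

For $\eta_1>0$ let
\[
\cO=\{(\vt,\vt'):\ \dist(\vt,K)\le\eta_1,\ \dist(\vt',K)\le\eta_1,\ |\vt-\vt'|\le\eta_1\}.
\]

\begin{proposition}\label{prop:outer}
There are $\eta_1,c>0$ such that, for all small $\ve\ge0$, each $(\vt,\vt')\in\cO$ is the pair of ends of an outer arc of \eqref{eq:scaled}, transversal to $\partial B_R$ and depending in a $C^1$ way on its ends. Its length $S_\ve(\vt,\vt')$ has the following properties.
\begin{itemize}
\item[(i)] $dS_\ve=L'\,d\vt'-L\,d\vt$, where $L,L'$ are the initial and final angular momenta.
\item[(ii)] With $\phi_\ve(\vt)=\frac12S_\ve(\vt,\vt)$, we have $S_\ve(\vt,\vt')\ge\phi_\ve(\vt)+\phi_\ve(\vt')+c|\vt-\vt'|^2$.
\item[(iii)] $S_\ve\to S_0$ uniformly. Moreover $S_0\ge2\phi_*$, with equality exactly when $\vt=\vt'\in K$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the solution leaving $B_R$ at $\vt$ with angular momentum $L$. If $\ve=0$, $\vt\in K$ and $L=0$, it moves radially, stops at $r=r_*$ and comes back transversally to $\partial B_R$. So for small $\ve$ the angle $\Theta_\ve(\vt,L)$ of the first return is defined near $K\times\{0\}$, and $\Theta_\ve\to\Theta_0$ in $C^1$. Along the radial solution, the equations $\dot\vt=L/r^2$ and $\dot L=r^{-\al}U'(\vt)$ linearize to
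\[
\delta\dot\vt=r^{-2}\delta L,\qquad\delta\dot L=r^{-\al}U''(\vt)\,\delta\vt .
\]
Since $U''\ge0$ on $K$, the solution with $\delta\vt(0)=0$ and $\delta L(0)=1$ has $\delta\vt>0$ at all positive times. By compactness of $K$, there are $C,L_0>0$ such that $1/C\le\partial_L\Theta_\ve\le C$ for $\vt$ near $K$, $|L|\le L_0$ and $\ve$ small.

Consequently, if $\eta_1$ and $\ve$ are small, $\vt,\vt'$ are within $2\eta_1$ of $K$ and $|\vt-\vt'|\le\eta_1$, the equation $\Theta_\ve(\vt,L)=\vt'$ has a unique solution with $|L|<L_0$, and also $|L'|<L_0$. This defines the arc. Property (i) is the first variation formula, and it gives $\partial_\vt\partial_{\vt'}S_\ve=-1/\partial_L\Theta_\ve\le-1/C$. By uniqueness, the arc from $\vt'$ to $\vt$ is the reverse of the arc from $\vt$ to $\vt'$, so $S_\ve$ is symmetric. Integrating the mixed derivative over the square $[\vt,\vt']^2$ yields (ii), with $c=1/(2C)$.

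The convergence in (iii) is clear. The arc from $\vt$ to $\vt$ is its own reverse, so its velocity vanishes at half time. For $\ve=0$ it thus reaches the set $\{W=1\}\subset\{r\ge r_*\}$. As $W\ge U_*r^{-\al}$, we get $\phi_0(\vt)\ge\phi_*$, strictly if $\vt\notin K$. For $\vt\in K$ the arc is radial and equality holds. Together with (ii), this proves (iii).
\end{proof}

If $I$ is a well or $I=\Sone$, we put $\cO_I=\cO\cap(I\times I)$. This set is compact, and the points where $S_0=2\phi_*$ lie in its interior.

\section{Inner dynamics}\label{sec:inner}

\subsection{Classes of paths}
We consider Lipschitz paths in $\overline B_R\setminus\{\ve c_1,\dots,\ve c_N\}$ with ends on $\partial B_R$, in three settings.
\begin{itemize}
\item[(A)] For Theorem \ref{thm:coding}, the ends lie in the given wells. For $\emptyset\ne A\subsetneq J$, the class $\cC_A$ consists of the paths with $\{j\in J:\Ind_j\text{ is odd}\}=A$.
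\item[(B)] For Theorem \ref{thm:entropy}(a), let $c_1,c_2$ be supercritical. The ends lie in $I=\Sone$, and $\iota=\Ind_1-\Ind_2$. This integer does not depend on how the path is closed along $\partial B_R$.
\item[(C)] For Theorem \ref{thm:entropy}(b), let $c_1$ be supercritical and $\vt^*=0$. Fix $a\in(\al,\al^*(U,0))$ and $b=1-a/2<\beta$. The ends lie in a well $I=[-\eta,\eta]$, with $\eta$ as in Lemma \ref{lem:ode} for $(U,a)$, and $\iota=\Ind_1$. We also take $R$ so small that
\begin{equation}\label{eq:smallR}
r\sqrt{2(U_*r^{-\al}-1)}\ge b\,\sigma(r)\qquad\text{for }0<r\le R.
\end{equation}
This is possible because the ratio of the left-hand side to $\sigma(r)$ tends to $\beta$ as $r\to0$.
\end{itemize}
In (B) and (C), $\cC$ is the class of the paths with $\iota$ odd, and $\cC^\pm\subset\cC$ is defined by $\pm\iota>0$. We call $\cC_A$ and $\cC$ \emph{parity classes}. They are defined by the parities of the winding numbers about supercritical centres.

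For any of these classes, let $\ell(\vt,\vt')$ be the infimum of $\cL_\ve$ on its paths from $\vt$ to $\vt'$. Adding arcs of $\partial B_R$ shows that $\ell$ is Lipschitz in each variable, on each well or on $\Sone$, with a constant $C_0$ independent of $\ve$.

\begin{lemma}\label{lem:level}
For each of the classes above, uniformly as $\ve\to0$,
\[
\ell(\vt,\vt')\ge2\sigma(R)-o(1)\quad\text{for all ends},\qquad\ell(\vt,\vt')\le2\sigma(R)+o(1)\quad\text{if }\vt,\vt'\in K.
\]
\end{lemma}

\begin{proof}
Fix $R_1>2\max|c_j|$. For the upper bound, move radially between $|y|=R$ and $|y|=\ve R_1$ at both ends. There $V^\ve\le C|y|^{-\al}$, so each segment has length $\sigma(R)+o(1)$ by dominated convergence. Join the two segments by the rescaled copy of a fixed path in $\overline B_{R_1}$ with the required winding numbers, completed by arcs of $\partial B_{\ve R_1}$. This part has length $O(\ve^\beta)$.

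For the lower bound, fix a small $\delta>0$. A path which meets $B_\delta$ has length at least $2\sigma(R)-2\sigma(\delta)-o(1)$. In (A) and (B) every path of the class has different winding numbers about two centres. It therefore meets the segment between them, and hence $B_\delta$.

In (C) we must also consider paths which avoid $B_\delta$. For them $\cL_\ve\ge(1-o(1))\cL_0$, and they wind about the origin. Reversing the path if necessary, its lifted angle goes from a value at most $\eta$ to a value at least $2\pi-\eta$. Let $\nu=\sqrt{U_*}$. By Lemma \ref{lem:ode}, a solution of $f'=b\sqrt{U-f^2}$ with $f(\eta)=-\nu$ reaches $\nu$ before $2\pi-\eta$. Stop it there and extend it by constants to a function $F$ on $\R$. Then $F^2+(F'/b)^2\le U$ almost everywhere. Since $W-1\ge(U/U_*)(U_*r^{-\al}-1)$, inequality \eqref{eq:smallR} gives
\[
2(W-1)|dy|^2\ge\frac{U}{U_*}\big(d\sigma^2+b^2\sigma^2d\vt^2\big).
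\]
So $\sigma(r)F(\vt)/\nu$ is $1$-Lipschitz for $\cL_0$ on the universal covering. Along the path it goes from $-\sigma(R)$ to $\sigma(R)$, whence $\cL_0\ge2\sigma(R)$. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Absence of collisions}
Here $\ve>0$ is small and fixed. We prove that almost minimal paths stay away from the centres, so that colliding paths never have to be considered.

\begin{lemma}\label{lem:gap}
There are $g,d>0$ such that every path $\gamma$ from $\vt$ to $\vt'$ in a parity class, with $\cL_\ve(\gamma)<\ell(\vt,\vt')+g$, stays at distance at least $d$ from all the centres.
\end{lemma}

\begin{proof}
We treat one centre $\ve c_j$ at a time. If $\al_j\ge2$, the length needed to come within $d$ of it tends to infinity as $d\to0$, whereas $\ell$ is bounded.

Let $\al_j<2$, and use the notation of Section \ref{sec:loops} for $(U_j,\al_j)$, with the origin at $\ve c_j$. On paths in $B_{Cs}$ we have $\cL_\ve=(m_j+o(1))\lambda_b$ as $s\to0$, with a constant $m_j>0$. Choose $d<s$ such that $D\le\kappa s^b/4$ in $B_d$. If $\gamma$ enters $B_d$, it has a subarc in $\overline B_s$ with ends $x,y\in\partial B_s$ and with
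\[
\lambda_b\ge D(x)+D(y)-\kappa s^b/2.
\]
Replace it by a rescaled path from Lemma \ref{lem:shortcut}, for which $\lambda_b\le D(x)+D(y)-\kappa s^b$. If $c_j$ is supercritical, choose the one that preserves the parity of $\Ind_j$. The other winding numbers do not change, so the new path is in the same class. If $s$ is fixed small enough, $\cL_\ve$ has decreased by at least $m_j\kappa s^b/4$. It suffices to take $g$ smaller than these numbers.
\end{proof}

\begin{proposition}\label{prop:inner}
In a parity class, $\ell(\vt,\vt')$ is attained. In $\cC^\pm$, the infimum $\ell^\pm(\vt,\vt')$ is attained whenever $\ell^\pm(\vt,\vt')<\ell(\vt,\vt')+g$, where $\ell$ refers to $\cC$. In both cases the minimizers are inner arcs of \eqref{eq:scaled} which stay at distance at least $d$ from the centres, and their duration is bounded independently of the ends. Minimizers in a parity class have no interior self-intersection.
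\end{proposition}

\begin{proof}
By Lemma \ref{lem:gap}, a minimizing sequence eventually lies in a compact set without centres. Parametrized with constant speed, it has a uniformly convergent subsequence. The limit belongs to the class and is a minimizer. By (C1) it also minimizes among paths in $\overline B_{2R}$, so it is a geodesic. By (C2) it is an inner arc, transversal to $\partial B_R$. Since $V^\ve\ge2$, its duration is at most half its length.

Suppose that a minimizer $y$ in a parity class has $y(t_1)=y(t_2)$ at two interior times. Running the loop between them backwards preserves the length and all the parities. The new path is then a minimizer, hence of class $C^1$, and so $\dot y(t_1)=-\dot y(t_2)$. By uniqueness $y(t_1+t)=y(t_2-t)$, and $\dot y$ vanishes at the midpoint. This is impossible because $V^\ve>1$.
\end{proof}

\section{Glueing the arcs and periodic solutions}\label{sec:glue}

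Work in one of the settings (A), (B), (C). Let $n\ge1$. For each $k\in\Z/n\Z$ choose one of the allowed arcs $I^k$ and one of the classes, with infimum $\ell_k$. On the compact set $\prod_k\cO_{I^k}$ consider the continuous function
\[
\mathbf L(z)=\sum_{k}\big(S_\ve(\vt_k,\vt_k')+\ell_k(\vt_k',\vt_{k+1})\big),\qquad z_k=(\vt_k,\vt_k').
\]

\begin{proposition}\label{prop:glue}
There is $\bar\ve>0$, independent of $n$ and of these choices, such that for $\ve<\bar\ve$ every minimum point $z$ of $\mathbf L$ is an interior point. If, moreover, each $\ell_k(\vt_k',\vt_{k+1})$ is attained by an inner arc, then these arcs and the outer arcs form a periodic solution of \eqref{eq:scaled}.
\end{proposition}

\begin{proof}
Let $e=S_0-2\phi_*\ge0$. By Proposition \ref{prop:outer}(iii), there is $\delta>0$ such that $e\ge\delta$ on the boundary of each $\cO_I$. There is also $\delta'\in(0,\delta)$ such that, at the points of $\cO_I$ where $e<\delta'$, both angles are within $\delta/(4C_0)$ of $K\cap I$. Choose $\bar\ve$ so that $|S_\ve-S_0|$ and the errors in Lemma \ref{lem:level} are at most $\omega<\delta'/12$.

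Suppose that some $z_{k_0}$ is a boundary point. Take the maximal run of consecutive indices that contains $k_0$ and on which $e(z_k)\ge\delta'$. Let $p\le n$ be the number of its elements. Replace each $z_k$ in the run by a point $(\vt,\vt)$ with $\vt\in K\cap I^k$.

The outer terms decrease by at least $\delta+(p-1)\delta'-2p\omega$. At most $p+1$ inner terms change. By Lemma \ref{lem:level} each increases by at most $2\omega$, except for the two at the ends of the run, which may increase by a further $\delta/4$ each. The total change of $\mathbf L$ is thus at most
\[
-\frac\delta2-(p-1)\delta'+(4p+2)\omega\le-\frac{p\delta'}2+6p\omega<0,
\]
a contradiction.

Now vary $\vt_k'$, deforming smoothly the inner arc that starts there. By (C1), the lengths of the deformed paths bound $\ell_k$ from above. Minimality and the first variation formula then show that the outer arc and the inner arc have the same angular momentum at $\vt_k'$. They also have the same speed, and both point inwards, so their velocities agree. The same argument applies at $\vt_k$.
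\end{proof}

\section{Construction of the symbolic dynamics}\label{sec:symb}

Fix $\ve<\bar\ve$. Let $X$ be the set of outward initial data on $\partial B_R$ whose orbit does the following. It first follows an arc of Proposition \ref{prop:outer} with ends in one of the sets $\cO_I$. It then follows an inner arc which ends in an allowed arc and satisfies the bounds of Proposition \ref{prop:inner} on the duration and on the distance from the centres.

By (C2) and continuous dependence on the initial data, $X$ is compact and the return time and $\fR$ are continuous on $X$. The well visited by the outer arc, and the winding numbers of the inner arc, are locally constant on $X$. The map $\fR$ is injective.

\subsection{Proof of Theorem \ref{thm:coding}}
Given a periodic sequence $(l_k,A_k)$, take $I^k=I_{l_k}$ and the classes $\cC_{A_k}$. Propositions \ref{prop:inner} and \ref{prop:glue} give a periodic solution which realizes it. Let $\Pi_h\subset X$ be the closure of the set of the outward crossings of $\partial B_R$ by all these solutions. Then $\Pi_h$ is compact, and $\fR$ maps it homeomorphically onto itself.

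Let $\pi(p)_k$ be the symbol of $\fR^k(p)$. Then $\pi$ is continuous and $\pi\circ\fR=T\circ\pi$. The image of $\pi$ is compact and contains all the periodic sequences, so it is $\cQ^\Z$. Since $\ell$ is continuous, all the inner arcs of the orbits in $\Pi_h$ are minimizers, and so they have no interior self-intersection. Undoing the rescaling completes the proof, with $\bar h=\bar\ve^{\,\al}$. \qed

\subsection{Radial centres with exponent one, proof of Theorem \ref{thm:coulomb}}
Periodic sequences are dense in the subshift. So the preceding proof applies once Lemma \ref{lem:gap} is extended to the new centres of $J$, for paths joining two different wells. The proof of that lemma still keeps almost minimal paths away from all the other centres.

Remove small discs around those other centres from $\overline B_{2R}$. Consider the covering of the remaining set in which a loop lifts to a loop exactly when its winding numbers about the centres of $J$ are even. Complete it by branch points over the new centres. In the Levi-Civita coordinate $\zeta^2=y-\ve c_j$, the Jacobi metric is $8|\zeta|^2(V^\ve-1)|d\zeta|^2$. Hence it extends to a $C^2$ Riemannian metric on the covering.

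If the lemma failed, a sequence of almost minimal paths would lift and converge to a shortest path through a branch point. This path is a geodesic. The deck transformation $\zeta\mapsto-\zeta$ is an isometry which reverses its velocity at the branch point, so its projection retraces itself. By (C2) the two ends of the projection coincide. This is impossible, as they lie in different wells. \qed

\subsection{Positive entropy, proof of Theorem \ref{thm:entropy}}
We are in setting (B) or (C). There is only one parity class, and the symbols will be given by the sign of $\iota$. The difficulty is that minimizers in $\cC^\pm$ might collide. We prescribe the signs in such a way that each constraint costs less than $g$.

\smallskip
\emph{Step 1: minimal orbits.} Put $G(\vt,\vt')=S_\ve(\vt,\vt')-\phi_\ve(\vt)-\phi_\ve(\vt')$. By Proposition \ref{prop:outer}(ii), $G\ge0$, and $G$ vanishes exactly on the diagonal. For $z=(\vt,\vt')$ and $\zeta=(\psi,\psi')$ in $\cO_I$ define
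\[
\cE^\pm(z,\zeta)=\tfrac12G(z)+\phi_\ve(\vt')+\ell^\pm(\vt',\psi)+\phi_\ve(\psi)+\tfrac12G(\zeta)-\mathfrak c,\qquad\cE=\min\{\cE^+,\cE^-\},
\]
where the constant $\mathfrak c$ is chosen so that $\min\cE=0$. Note that $\ell=\min\{\ell^+,\ell^-\}$. Along a cyclic chain $(z_k)$, the sum of the corresponding costs $\cE^\pm(z_k,z_{k+1})$ or $\cE(z_k,z_{k+1})$ equals $\mathbf L-n\mathfrak c$.

If $\cE^s(z,\zeta)=0$, then $z$ and $\zeta$ are diagonal, since otherwise replacing them by $(\vt',\vt')$ and $(\psi,\psi)$ would give a negative value. Reversing a path changes the sign of $\iota$, so we also have $\cE^{-s}(\zeta,z)=0$. Therefore both the compact sets
\[
Z^s=\{z:\ \cE^s(z,\zeta)=0\text{ for some }\zeta\},\qquad s=\pm,
\]
are non-empty. Each $z\in Z^s$ starts a \emph{null chain} $z,\zeta,z,\zeta,\dots$, with signs $s,-s,s,\dots$ and cost zero.

\smallskip
\emph{Step 2: choice of the constants.} Let $H(z,z')$ be the infimum of $\sum_k\cE(z_k,z_{k+1})$ over the chains from $z$ to $z'$ with a positive even number of steps. Choose $\delta>0$ such that moving one argument by at most $\delta$ changes $\cE^\pm$ by at most $g/8$. The same then holds for $H$, which is uniformly continuous.

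By compactness there is an even $P$ such that any $z,z'\in Z^+\cup Z^-$ are joined by a chain with at most $P$ steps, even in number, and cost at most $H(z,z')+g/4$. Adding part of a null chain at the beginning, we can make the number of steps exactly $P$. Finally, choose an even $M$ so large that
\[
\cE^s(z,\zeta)\le\frac{4\max\{\max\cE^+,\max\cE^-\}}M\quad\Longrightarrow\quad\dist(z,Z^s)\le\delta .
\]

\smallskip
\emph{Step 3: the constraints cost less than $g$.} Let $(s_i)$ be a periodic sequence of signs. To each $i$ we assign $M+P$ consecutive steps, numbered $j=0,\dots,M+P-1$. For $j<M$ we use the class $\cC^{(-1)^js_i}$, and we call these steps the $i$-th \emph{block}. For the other $P$ steps we use $\cC$. Let $(z_k)$ minimize $\mathbf L$, extend it periodically, and let $\cE_k$ be the cost function of the $k$-th step.

We may replace the interior vertices of a block by a null chain with the right signs. So each block costs at most $2\max\{\max\cE^+,\max\cE^-\}$. By the choice of $M$, the $i$-th block has a step with even index $k_i$ such that $z_{k_i}$ is within $\delta$ of a point $\hat z_i\in Z^{s_i}$. We choose $k_i$ and $\hat z_i$ compatibly with the period.

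Between $k_i$ and $k_{i+1}$ consider the following competitor. It follows the null chain of $\hat z_i$ until the end of the $i$-th block. It then goes from $\hat z_i$ to $\hat z_{i+1}$ in $P$ steps, as in Step 2, and follows the null chain of $\hat z_{i+1}$ until $k_{i+1}$. Its two ends are then moved to $z_{k_i}$ and $z_{k_{i+1}}$. By minimality,
\[
\sum_{k_i\le k<k_{i+1}}\cE_k(z_k,z_{k+1})\le H(\hat z_i,\hat z_{i+1})+\frac g2 .
\]
On the other hand, $k_{i+1}-k_i$ is even, so
\[
\sum_{k_i\le k<k_{i+1}}\cE(z_k,z_{k+1})\ge H(z_{k_i},z_{k_{i+1}})\ge H(\hat z_i,\hat z_{i+1})-\frac g4 .
\]
Since $\cE_k\ge\cE$, we conclude that $\ell_k-\ell=\cE_k-\cE<g$ at every step of the chain. By Propositions \ref{prop:inner} and \ref{prop:glue}, the chain defines a collision-free periodic solution whose outward crossings lie in $X$.

\smallskip
\emph{Step 4: the coding.} Let $\Pi$ be the closure of the set of the crossings at which the blocks of these solutions begin. It is compact, $\fR^{M+P}$ maps it onto itself, and its images under the iterates of $\fR$ lie in $X$. To $p\in\Pi$ associate the sequence whose $i$-th term is the sign of $\iota$ on the first inner arc after $\fR^{i(M+P)}(p)$. This map is continuous and intertwines $\fR^{M+P}$ with the shift. Its image contains all the periodic sequences, so it is onto $\{+,-\}^\Z$. Thus $\fR^{M+P}$ has entropy at least $\log2$ on $\Pi$. As the return times are bounded, the flow has positive entropy on the compact set swept out by $\Pi$. \qed

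\section{Sharpness of the threshold}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We may assume $\vt^*=0$. Here $\al=\al_1$ and $U=U_1$, and we put $\nu=\sqrt{U_*}$. Consider an inner arc with ends in $[-\eta,\eta]$ and $\Ind_1\ne0$. Up to time reversal, it has a subarc which stays in the sector $\eta\le\vt\le2\pi-\eta$ and goes from its first side to its second. We show that no such subarc exists for suitable small $\eta,\mu,R_0$.

Suppose the contrary, and let $\eta_k\to0$. In the $k$-th sector, the distance from $c_2$ is at least a constant $c(\eta_k)$ times $\max\{1,r\}$. Since $\al_2>\al$, we can choose $\mu_k$ and $R_k$ so that, in this sector, the second potential $V_2$ satisfies
\[
r^\al\big(V_2+r|\nabla V_2|+h\big)\le1/k\qquad\text{for }r\le R_kh^{-1/\al}.
\]
By assumption, for each $k$ there is a crossing arc in this region, for some $h$. We use McGehee's variables \cite{McG}
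\[
v=\frac{r^{\al/2}\dot r}{\sqrt2},\qquad w=\frac{r^{1+\al/2}\dot\vt}{\sqrt2},\qquad d\tau=\sqrt2\,r^{-1-\al/2}dt .
\]
A dot now denotes $d/d\tau$. Along the arcs, uniformly as $k\to\infty$,
\begin{equation}\label{eq:mcg}
\dot\vt=w,\qquad\dot v=\beta w^2+o(1),\qquad\dot w=\tfrac12U'-\beta vw+o(1),\qquad v^2+w^2=U+o(1).
\end{equation}

\smallskip
\emph{Step 1: $|v|\le\nu+o(1)$ along the arcs.} By Sard's theorem there are numbers $c>\nu$, arbitrarily close to $\nu$, such that $c^2$ is not a critical value of $U$. For small $\delta>0$, the function $E=v+\delta U'(\vt)w$ satisfies
\[
\dot E=\beta w^2+\delta\big(U''w^2+\tfrac12U'^2-\beta vwU'\big)+o(1)\ge\tfrac\beta4w^2+\tfrac\delta4U'^2+o(1).
\]
Where $|E|=c$, the quantity $w^2+U'^2$ is bounded away from zero for large $k$. Otherwise we would find in the limit a point with $U'=0$ and $U=v^2=c^2$. So $E$ crosses the levels $\pm c$ only upwards. At both ends of the arc $U\to\nu^2$ and $U'\to0$, so $|E|<c$ there. Hence $|E|<c$ along the whole arc. Letting $\delta\to0$ and $c\to\nu$ proves the claim.

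\smallskip
\emph{Step 2: passage to the limit.} Fix $\eta<\pi/2$ as in Lemma \ref{lem:ode} for $(U,\al)$, so small that $U>U_*$ on $(0,2\eta]$ and on $[2\pi-2\eta,2\pi)$. For large $k$, take a subarc which crosses the sector $[\eta,2\pi-\eta]$ without leaving it. By Step 1, $w^2\ge U-U_*-o(1)$. So $w$ is positive and bounded away from zero on the initial stretch from $\eta$ to $2\eta$, and on the final stretch from $2\pi-2\eta$ to $2\pi-\eta$.

On each of these stretches $v$ increases by a fixed positive amount, by \eqref{eq:mcg}. Hence, for some $c'\in(0,\nu)$ independent of $k$, we have $v\ge-\nu+c'$ at the end of the first stretch and $v\le\nu-c'$ at the beginning of the second. Where $|v|=\nu-c'$ we have $\dot v\ge\beta(\nu^2-v^2)-o(1)>0$. Therefore $|v|\le\nu-c'$ between the two stretches, and $w$ is bounded away from zero there too.

We can thus regard $v$ as a function of $\vt\in[\eta,2\pi-\eta]$, and it satisfies
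\[
\frac{dv}{d\vt}=\beta\sqrt{U-v^2}+o(1).
\]
A subsequence converges to a solution of \eqref{eq:ode}, with $u=U$ and $b=\beta$, whose modulus is at most $\nu$. This contradicts Lemma \ref{lem:ode}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} S.~Baranzini and G.~M.~Canneori, \emph{Chaotic phenomena for generalised $N$-centre problems}, Arch. Ration. Mech. Anal. 248 (2024); arXiv:2307.09098.

\bibitem{BCT} V.~Barutello, G.~M.~Canneori and S.~Terracini, \emph{Symbolic dynamics for the anisotropic $N$-centre problem at negative energies}, Arch. Ration. Mech. Anal. 242 (2021). Theorem numbers refer to arXiv:2102.07866.

\bibitem{BTV} V.~Barutello, S.~Terracini and G.~Verzini, \emph{Entire minimal parabolic trajectories: the planar anisotropic Kepler problem}, Arch. Ration. Mech. Anal. 207 (2013), 583--609; arXiv:1109.5504.

\bibitem{BK} S.~V.~Bolotin and V.~V.~Kozlov, \emph{Topological approach to the generalized $n$-centre problem}, Russian Math. Surveys 72 (2017), 451--478.

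\bibitem{BR} S.~V.~Bolotin and P.~H.~Rabinowitz, \emph{Some geometrical conditions for the existence of chaotic geodesics on a torus}, Ergodic Theory Dynam. Systems 22 (2002), 1407--1428.

\bibitem{Dev} R.~L.~Devaney, \emph{Collision orbits in the anisotropic Kepler problem}, Invent. Math. 45 (1978), 221--251.

\bibitem{Gut} M.~C.~Gutzwiller, \emph{The anisotropic Kepler problem in two dimensions}, J. Math. Phys. 14 (1973), 139--152.

\bibitem{Mar} C.~Marchal, \emph{How the method of minimization of action avoids singularities}, Celestial Mech. Dynam. Astronom. 83 (2002), 325--353.

\bibitem{Mat} J.~N.~Mather, \emph{Variational construction of connecting orbits}, Ann. Inst. Fourier 43 (1993), 1349--1386.

\bibitem{McG} R.~McGehee, \emph{Triple collision in the collinear three-body problem}, Invent. Math. 27 (1974), 191--227.

\bibitem{ST} N.~Soave and S.~Terracini, \emph{Symbolic dynamics for the $N$-centre problem at negative energies}, Discrete Contin. Dyn. Syst. 32 (2012), 3245--3301.

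\bibitem{Yu} G.~Yu, \emph{Positive energy solutions in the anisotropic Kepler problem with homogeneous potential}, arXiv:2507.10031.

\end{thebibliography}

\end{document}
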